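# A sup-norm penalty and a short existence proof for quasilinear modified Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, Salvatore and Sportelli proved that a class of quasilinear Schrödinger equations on $\mathbb R^N$ has a nontrivial bounded weak solution. We give a short, self-contained proof under weaker hypotheses. We add the term $\max\{1,|u|_\infty/M\}$ to the energy. This makes Palais–Smale sequences bounded in $L^\infty$, and for large $M$ the added term is constant near their limit. The proof needs no approximation by bounded domains, no truncation of Palais–Smale sequences and no limit in the penalty parameter.

## 1. Introduction

Let $N\ge2$ and $1<p<\infty$. Put $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. We study

$$
-\operatorname{div}\big(A(x,u)|\nabla u|^{p-2}\nabla u\big)+\tfrac1pA_t(x,u)|\nabla u|^p+V(x)|u|^{p-2}u=g(x,u)\quad\text{in }\mathbb R^N. \tag{1}
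$$

Here $A_t=\partial A/\partial t$, and we set $G(x,t)=\int_0^tg(x,s)\,ds$. We assume the following, for $x$ outside a null set, with constants $\alpha_0,\alpha_1,\Lambda,a>0$, $\mu>p$ and $p\le q<p^*$.

**(V)** $V\in L^1_{\rm loc}(\mathbb R^N)$, $\operatorname{ess\,inf}V>0$, and $\int_{B_1(x)}V^{-1}\to0$ as $|x|\to\infty$.

**(A)** $A$ is measurable in $x$ and $C^1$ in $t$. Both $A$ and $A_t$ are bounded on $\mathbb R^N\times[-K,K]$ for every $K$, and
$$A\ge\alpha_0,\qquad -\Lambda A\le tA_t\le(\mu-p-\alpha_1)A .$$

**(G)** $g$ is a Carathéodory function with $|g(x,t)|\le a(|t|^{p-1}+|t|^{q-1})$, and $0<\mu G(x,t)\le tg(x,t)$ for $t\neq0$.

We write $|\cdot|_s$ for the norm of $L^s(\mathbb R^N)$, $p'=p/(p-1)$, and $j(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors. Integrals are over $\mathbb R^N$ unless indicated. Let

$$
\|u\|^p=\int\big(|\nabla u|^p+V|u|^p\big),\qquad E=\{u\in W^{1,p}(\mathbb R^N):\|u\|<\infty\},
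$$

and let $X=E\cap L^\infty$, with norm $\|u\|_X=\|u\|+|u|_\infty$. The energy and its Gâteaux derivative on $X$ are

$$
J(u)=\frac1p\int\big(A(x,u)|\nabla u|^p+V|u|^p\big)-\int G(x,u),
$$

$$
J'(u)\varphi=\int\Big(A(x,u)\,j(\nabla u)\cdot\nabla\varphi+\tfrac1pA_t(x,u)|\nabla u|^p\varphi+Vj(u)\varphi-g(x,u)\varphi\Big).
$$

A *bounded weak solution* of (1) is a function $u\in X$ with $J'(u)\varphi=0$ for all $\varphi\in X$.

> **Theorem.** Under (V), (A) and (G), equation (1) has a bounded weak solution $u$ with $J(u)>0$. In particular, $u\ne0$.

### Previous results

Candela, Salvatore and Sportelli [6, Theorem 4.4] proved this theorem under three further assumptions:

- $V$ is locally bounded, their $(V_3)$;
- $\Lambda<p$, their $(h_4)$;
- $g(x,t)/j(t)$ has a sufficiently small uniform limit as $t\to0$, their $(g_2)$.

So the statement above contains theirs. It also covers, for example, $A=1+e^{p-t^2}$, for which $(h_4)$ fails.

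The difficulty is that $J$ is $C^1$ on $X$, while the Ambrosetti–Rabinowitz condition in (G) controls only the weaker norm of $E$. The proof in [6] has two stages.

1. It solves the Dirichlet problem on each ball $B_k$. This uses a mountain pass theorem under a weak Cerami–Palais–Smale condition [5]. The verification of that condition, for sequences that may be unbounded in $L^\infty$, is imported from [4, Proposition 4.6].
2. It lets $k\to\infty$. This takes a uniform $L^\infty$ estimate, a second compactness argument with spatial cut-offs, a density argument, and a proof that the limit is nonzero.

The later extension to $(p,q)$-operators by Salvatore and Sportelli [12] follows the same scheme. I know of no other proof in this generality. Related problems have been treated under different hypotheses by minimax theory for functionals that are differentiable only in some directions [1], by the weak slope [7, 11], and by adding a higher power of the gradient with a coefficient that tends to zero [10].

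### What is new

We work directly on $\mathbb R^N$ with the functional

$$
I=J+P,\qquad P(u)=\max\{1,\ |u|_\infty/M\}.
$$

Since $P$ grows only linearly, the usual Ambrosetti–Rabinowitz computation bounds $P(u_n)$ together with $\|u_n\|$. Thus Palais–Smale sequences of $I$ are bounded in $X$, which removes the difficulty described above. One test function then gives strong convergence in $E$. A level-set estimate shows that the limit satisfies $|u|_\infty<M$ when $M$ is large, so the limit solves (1).

This replaces both stages of [6] by a single passage to the limit. It also shows that the detour through bounded domains, described in [6] as "in some sense" mandatory, can be avoided. The only cost is that $P$ is convex rather than $C^1$. The usual proof of the mountain pass lemma by Ekeland's principle allows for this, and we include it.

The new element is the penalty; the other ingredients are classical. The space $W^{1,p}\cap L^\infty$ is used in [1, 4], and the idea of perturbing the energy and then proving a uniform sup bound appears in [10]. Exponential test functions are due to Boccardo, Murat and Puel [3]. The level-set argument adapts that of Ladyzhenskaya and Ural'tseva [9, Chapter II, §5].

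Apart from basic facts about Lebesgue and Sobolev spaces, the only result we use without proof is **Ekeland's principle** [8]: if $F$ is continuous and bounded below on a complete metric space $(\Gamma,d)$ and $\varepsilon>0$, then some $\gamma\in\Gamma$ satisfies $F(\gamma)\le\inf F+\varepsilon$ and $F\ge F(\gamma)-\varepsilon\, d(\cdot,\gamma)$ on $\Gamma$.

## 2. Three standard lemmas

Fix $r\in(q,p^*)$. The space $E$ is a uniformly convex Banach space, and it embeds continuously in $L^s$ for $p\le s\le r$.

**Lemma 1** (cf. Benci and Fortunato [2]). *The embedding $E\subset L^p$ is compact.*

*Proof.* Choose $\eta\in(0,\frac12)$ with $(1-2\eta)r=(1-\eta)p$. On any unit ball $B$, the Hölder and Sobolev inequalities give

$$
\int_B|u|^p\le\Big(\int_B\frac1V\Big)^{\eta}\Big(\int_BV|u|^p\Big)^{\eta}\Big(\int_B|u|^r\Big)^{1-2\eta}\le C\Big(\int_B\frac1V\Big)^{\eta}\int_B\big(|\nabla u|^p+V|u|^p\big).
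$$

Sum over a cover of $\{|x|>T\}$ by unit balls with bounded overlap. By (V), $\int_{|x|>T}|u|^p\to0$ as $T\to\infty$, uniformly for $\|u\|\le1$. Rellich's theorem on $B_T$ completes the proof. ∎

**Lemma 2.** *If $(u_n)$ is bounded in $X$ and $u_n\to u$ in $E$, then*
$$J(u_n)\to J(u),\qquad J'(u_n)u_n\to J'(u)u,\qquad J'(u_n)\to J'(u)\ \text{ in }X^*.$$
*In particular, $J\in C^1(X)$.*

*Proof.* Every subsequence has a further subsequence along which $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e. and $|\nabla u_n|^p+V|u_n|^p$ has an integrable majorant. The functions $A(x,u_n)$ and $A_t(x,u_n)$ are uniformly bounded, and $|g(x,u_n)|\le C|u_n|^{p-1}$.

By dominated convergence, $A_t(x,u_n)|\nabla u_n|^p$ and the integrands of $J(u_n)$ and $J'(u_n)u_n$ converge in $L^1$. Likewise $A(x,u_n)j(\nabla u_n)$, $V^{1/p'}j(u_n)$ and $g(x,u_n)$ converge in $L^{p'}$. The claims follow by Hölder's inequality. ∎

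**Lemma 3** (mountain pass lemma; cf. Shi [13], Szulkin [14]). *Let $I=J+P$ on a Banach space $X$, where $J$ is $C^1$ and $P$ is convex and Lipschitz. Let $\Gamma$ be the set of continuous paths $[0,1]\to X$ from $0$ to a point $z$, and suppose that*
$$c:=\inf_{\gamma\in\Gamma}\max I\circ\gamma>\max\{I(0),I(z)\}.$$
*Then for every $\varepsilon>0$ there is $u\in X$ with $c\le I(u)\le c+\varepsilon$ and*

$$
J'(u)(v-u)+P(v)-P(u)\ge-\varepsilon\|v-u\|_X\qquad\text{for all }v\in X. \tag{2}
$$

*Proof.* Apply Ekeland's principle to $F(\gamma)=\max I\circ\gamma$ with the uniform metric, and let $\gamma$ be the resulting path. Let $S\subset(0,1)$ be the compact set where $I\circ\gamma$ is maximal. Suppose that (2) fails at every $u\in\gamma(S)$.

The one-sided derivative
$$I'(u;\varphi)=J'(u)\varphi+\inf_{t>0}\frac{P(u+t\varphi)-P(u)}t$$
is sublinear in $\varphi$ and upper semicontinuous in $(u,\varphi)$. Hence for each $s\in S$ there is a unit vector $\varphi_s$ with $I'(\gamma(\cdot);\varphi_s)<-\varepsilon$ near $s$. A partition of unity gives a continuous $\varphi:[0,1]\to X$ with $\varphi(0)=\varphi(1)=0$, $\|\varphi(s)\|_X\le1$, and $I'(\gamma(s);\varphi(s))<-\varepsilon$ on $S$.

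By semicontinuity and compactness, $I'(\gamma(s)+t\varphi(s);\varphi(s))<-\varepsilon$ for all $s$ in an open set $U\supset S$ and all $t$ in some interval $[0,t_0]$. Integrating in $t$ gives
$$I(\gamma(s)+t\varphi(s))<F(\gamma)-\varepsilon t\qquad(s\in U,\ 0<t\le t_0).$$
For small $t$ this also holds on the compact set $[0,1]\setminus U$, where $I\circ\gamma<F(\gamma)$. So $F(\gamma+t\varphi)<F(\gamma)-\varepsilon t$, contrary to the choice of $\gamma$. ∎

## 3. Proof of the theorem

### Step 1. The penalized mountain pass

Integrating the upper bound for $tA_t$ in (A) and the lower bound for $tg$ in (G) gives

$$
A(x,st)\le s^{\mu-p-\alpha_1}A(x,t),\qquad G(x,st)\ge s^\mu G(x,t)\qquad(s\ge1). \tag{3}
$$

The second inequality and the growth bound on $g$ imply that $\mu\le q$. They also give $G(x,t)\le C(|t|^\mu+|t|^q)$; for $0<|t|<1$, take $s=1/|t|$. Hence
$$J(u)\ge\tfrac1p\min\{1,\alpha_0\}\|u\|^p-C\big(\|u\|^\mu+\|u\|^q\big),$$
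and there are $\rho,\beta>0$ such that $J(u)\ge\beta$ whenever $u\in X$ and $\|u\|=\rho$.

For $0\ne\varphi\in C_c^\infty(\mathbb R^N)$, (3) gives
$$J(s\varphi)\le C(s^{\mu-\alpha_1}+s^p)-s^\mu\int G(x,\varphi)\to-\infty\qquad(s\to\infty).$$
So we can fix $z\in X$ with $\|z\|>\rho$ and $J(z)<0$. Put $b=\max_{0\le s\le1}J(sz)$.

Now let $M\ge|z|_\infty$, $P(u)=\max\{1,|u|_\infty/M\}$ and $I=J+P$. We have $P\ge1$, with equality on the segment from $0$ to $z$. Every path from $0$ to $z$ meets $\{\|u\|=\rho\}$. So the level $c$ of Lemma 3 satisfies
$$I(z)<I(0)=1<1+\beta\le c\le1+b .$$
That lemma gives $u_n\in X$ with $I(u_n)\to c$ and

$$
J'(u_n)(v-u_n)+P(v)-P(u_n)\ge-\tfrac1n\|v-u_n\|_X\qquad\text{for all }v\in X. \tag{4}
$$

### Step 2. The sequence is bounded in $X$

By (A) and (G), with $\delta=\frac1p\min\{\alpha_0\alpha_1,\mu-p\}$,
$$\mu J(u_n)-J'(u_n)u_n\ge\delta\|u_n\|^p .$$
Take $v=2u_n$ in (4). Since $P(2u_n)\le2P(u_n)$, we get $J'(u_n)u_n\ge-P(u_n)-\frac1n\|u_n\|_X$. Therefore

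$$
\mu I(u_n)\ge\delta\|u_n\|^p+(\mu-1)P(u_n)-\tfrac1n\|u_n\|_X .
$$

As $\|u_n\|_X\le\|u_n\|+MP(u_n)$, the sequence is bounded in $X$. Moreover,

$$
\limsup_{n\to\infty}\|u_n\|\le R:=\big(\mu(1+b)/\delta\big)^{1/p}, \tag{5}
$$

and $R$ does not depend on $M$.

### Step 3. Strong convergence in $E$

By Lemma 1, we may pass to a subsequence such that $u_n\rightharpoonup u$ in $E$, $u_n\to u$ in $L^p$ and a.e., and $P(u_n)\to\ell$. Then $u\in X$ and $P(u)\le\ell$.

Let $K=\sup_n|u_n|_\infty$, and choose $\lambda>0$ with $|A_t|\le p\lambda A$ for $|t|\le K$. Put
$$w_n=u_n-u,\qquad\omega_n=e^{\lambda|w_n|},\qquad\varphi_n=\omega_nw_n .$$
Then $\nabla\varphi_n=(\omega_n+\lambda|\varphi_n|)\nabla w_n$, and $(\varphi_n)$ is bounded in $X$.

The function $v_n=u_n-e^{-2\lambda K}\varphi_n$ lies pointwise between $u_n$ and $u$. Hence $P(v_n)\le\max\{P(u_n),P(u)\}\le P(u_n)+o(1)$, and (4) with $v=v_n$ gives

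$$
J'(u_n)\varphi_n\le o(1). \tag{6}
$$

Set
$$h_n=A(x,u_n)(\omega_n+\lambda|\varphi_n|)+\tfrac1pA_t(x,u_n)\varphi_n .$$
We have $\omega_n\ge1$, and $h_n\ge\alpha_0$ by the choice of $\lambda$. Both sequences are uniformly bounded and converge a.e. Writing $|\nabla u_n|^p=j(\nabla u_n)\cdot(\nabla w_n+\nabla u)$, we obtain

$$
\begin{aligned}
J'(u_n)\varphi_n={}&\int\Big(h_n\,j(\nabla u_n)\cdot\nabla w_n+\omega_nVj(u_n)w_n\Big)\\
&+\frac1p\int A_t(x,u_n)\,\varphi_n\,j(\nabla u_n)\cdot\nabla u-\int g(x,u_n)\varphi_n .
\end{aligned}
$$

The second line is bounded in absolute value by $C(|\varphi_n\nabla u|_p+|w_n|_p)$. This tends to $0$, the first term by dominated convergence. Also,
$$\int\Big(h_n\,j(\nabla u)\cdot\nabla w_n+\omega_nVj(u)w_n\Big)\to0,$$
because $h_nj(\nabla u)$ and $\omega_nV^{1/p'}j(u)$ converge strongly in $L^{p'}$, while $w_n\rightharpoonup0$ in $E$.

Subtract this last integral from (6). Since $j$ is monotone, we may then drop the weights $h_n\ge\alpha_0$ and $\omega_n\ge1$. With Hölder's inequality this gives

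$$
\begin{aligned}
o(1)&\ge\int\Big(\big(j(\nabla u_n)-j(\nabla u)\big)\cdot\nabla w_n+V\big(j(u_n)-j(u)\big)w_n\Big)\\
&\ge\big(\|u_n\|^{p-1}-\|u\|^{p-1}\big)\big(\|u_n\|-\|u\|\big).
\end{aligned}
$$

Thus $\|u_n\|\to\|u\|$, and $u_n\to u$ in $E$ by uniform convexity.

By Lemma 2 we can pass to the limit in (4). We get $J'(u)(v-u)+P(v)\ge\ell$ for all $v\in X$. Taking $v=u$ shows that $P(u)=\ell$. Consequently,

$$
J(u)=c-P(u),\qquad\text{and}\qquad J'(u)(v-u)\ge0\ \text{ whenever }P(v)\le P(u). \tag{7}
$$

### Step 4. A sup bound independent of $M$

In this step the constants $C$ do not depend on $M$, $u$ or $k$. Let $m=|u|_\infty$, and suppose that $m\ge1$. Fix $\theta\in(0,1)$ with $\Lambda(1-\theta)\le p/2$. For $\theta m\le k\le m$, put

$$
\zeta_k=(|u|-k)_+\operatorname{sgn}u,\qquad y(k)=|\zeta_k|_1=\int_k^m\operatorname{meas}\{|u|>s\}\,ds .
$$

The function $y$ is Lipschitz, positive for $k<m$, and zero at $m$. Moreover, $-y'(k)=\operatorname{meas}\{|u|>k\}$ for a.e. $k$.

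Since $|u-\zeta_k|\le|u|$, (7) gives $J'(u)\zeta_k\le0$. Outside $\{|u|>k\}$, both $\zeta_k$ and $\nabla\zeta_k$ vanish a.e. On that set, $\nabla\zeta_k=\nabla u$ and $0\le\zeta_k/u\le1-\theta$, so

$$
A(x,u)+\tfrac1pA_t(x,u)\zeta_k\ge\tfrac12\alpha_0,\qquad j(u)\zeta_k\ge|\zeta_k|^p,\qquad|g(x,u)|\le2a\,m^{q-1}.
$$

Hence $\|\zeta_k\|^p\le Cm^{q-1}y(k)$. By the Hölder and Sobolev inequalities, for a.e. $k$,

$$
y^p\le|\zeta_k|_r^p\,(-y')^{1/\kappa}\le Cm^{q-1}\,y\,(-y')^{1/\kappa},\qquad\text{where }\kappa=\frac{r}{p(r-1)} .
$$

Put $\nu=1-(p-1)\kappa$, so that $(r-1)\nu=(r-1)\kappa-1=\frac rp-1>0$. The last inequality becomes
$$1\le-Cm^{(q-1)\kappa}\,(y^\nu)' .$$
By (5), $y(\theta m)\le(\theta m)^{1-r}|u|_r^r\le Cm^{1-r}$. Integrating over $(\theta m,m)$ therefore gives

$$
(1-\theta)m\le Cm^{(q-1)\kappa-(r-1)\nu}=Cm^{1-(r-q)\kappa}.
$$

Since $r>q$, this bounds $m$. So in all cases $|u|_\infty\le M_0$, where $M_0\ge1$ does not depend on $M$.

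### Step 5. The penalty is inactive

Choose $M>\max\{M_0,|z|_\infty\}$. Then $P=1$ on a neighbourhood of $u$ in $X$. For any $\varphi\in X$ and small $t>0$, we may take $v=u\pm t\varphi$ in (7), which gives $J'(u)\varphi=0$. Finally, $J(u)=c-1\ge\beta>0$. ∎
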